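\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bL}{\mathbb L}
\newcommand{\RG}{\mathrm R\Gamma}
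\newcommand{\hG}{\widehat\Gamma}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{A quantum Verlinde formula for moduli spaces of vector bundles, and graph potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute K-theoretic counts of rational curves, in the sense of quasimaps, on the moduli space of stable bundles on a curve, for every coprime rank and degree. They are the coefficients of the large level expansion of a finite sum which deforms the Verlinde formula. The main tool is a numerical strange duality for all tautological classes, which holds on stacks of coherent sheaves.

In rank two the finite sum runs over the lattice points of Manon's polytope, and gives a $q$-deformation of mirror symmetry for graph potentials. We also disprove the conjecture of Belmans--Galkin--Mukhopadhyay on small resolutions of the associated toric varieties.
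\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq2$, and fix coprime integers $r\geq 2$ and $d$. We study the Fano variety $M$ of stable bundles on $C$ of rank $r$ with a fixed determinant of degree $d$. We write $\Theta$ for the ample generator of its Picard group.

For $r=2$, Belmans--Galkin--Mukhopadhyay \cite{BGM} showed that the quantum period of $M$ is the period of a graph potential. Their proof uses a toric degeneration built from conformal blocks \cite{Manon}, so that one polytope governs both the Verlinde formula and the rational curves on $M$. Our goal is a formula which contains both, and which holds in every rank.

\para{A quantum Verlinde formula}
Write $(x;q)_\infty=\prod_{i\geq0}(1-xq^i)$ and $(q)_n=\prod_{i=1}^n(1-q^i)$. Let $I_e\in K(M)\otimes\mathbb Q(q)$ be the degree $e$ term of the K-theoretic $I$-function of $M$. It counts quasimaps from $\mathbb P^1$, that is, sheaves on $C\times\mathbb P^1$ which are stable on the generic fibre (Definition~\ref{d:I}). Let $\hG_M=\bigotimes_{n\geq1}\Sym(q^n\Omega_M)$ be the $q$-Gamma class.

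For $k\geq1$ consider the Bethe equations
\begin{equation}\label{e:bethe}
Y_i:=(-1)^{k-1}w_i^r\prod_{j\neq i}\frac{w_i-qw_j}{w_j-qw_i}=1,\qquad i=1,\dots,k.
\end{equation}
Let $\mathcal S_k$ be the finite set of unordered solutions in units of $\mathbb C[[q]]$ which are pairwise distinct modulo $q$. Put
\[
\mathsf h(w)=\det\Big(w_j\frac{\partial\log Y_i}{\partial w_j}\Big)\frac{\prod_{i,j}(1-qw_i/w_j)}{\prod_{i\neq j}(1-w_i/w_j)},
\qquad
V_\ell=\sum_{w\in\mathcal S_{r\ell}}\Big(\prod_i w_i\Big)^d\,\mathsf h(w)^{g-1}.
\]
A sequence in $\mathbb C((q))$ indexed by $\ell$ is $O(q^{h\ell})$ if its valuation is at least $h\ell$ minus a constant. We write $f_\ell\sim\sum_e q^{e\ell}p_e(\ell)$ if, for every $h$, truncating the sum at $e=h$ leaves an error $O(q^{(h+1)\ell})$. The polynomials $p_e$ are then determined by $f$.

\begin{alphatheorem}\label{t:A}
For all coprime $r,d$ and all $g\geq2$ we have
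\[
(q)_\infty^{1-g}\,V_\ell\ \sim\ \sum_{e\geq0}q^{e\ell}\,\chi\big(M,\Theta^\ell\otimes\hG_M\otimes I_e\big).
\]
\end{alphatheorem}

At $q=0$ one sees the Verlinde formula. Theorem~\ref{t:descendants} is a version with arbitrary tautological insertions.

\para{Strange duality with descendants}
In the sum $V_\ell$ the rank and the level have changed places: it is an index on Higgs bundles of rank $r\ell$. This comes from the following duality. We write $\bL$ for the cotangent complex of a stack of coherent sheaves on $C$.

\begin{alphatheorem}[Theorem~\ref{t:duality}]\label{t:B}
An explicit Gaussian transform identifies the Euler characteristics of all tautological classes on coherent sheaves of rank $r$ at level $k$ with those in rank $k$ at level $r$. Up to an explicit scalar it sends $\Sym(f\bL)$ to $\Sym(f'\bL)$, whenever $f,f'\in q\mathbb Z[[q]]$ satisfy $(1+f)(1+f')=1$.
\end{alphatheorem}

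The choice $f=q/(1-q)$ describes arcs, and then $f'=-q$ describes Higgs fields.

\para{Graph potentials}
Let $\gamma=(V,E)$ be a connected trivalent graph of genus $g$, some of whose vertices are colored. To a vertex with edges $\varepsilon_1,\varepsilon_2,\varepsilon_3$ we attach four \emph{exponents} $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\in\mathbb Z^E$. They have an even number of minus signs if the vertex is colored, and an odd number otherwise. The graph potential of \cite{BGM} is, up to inverting the variables, the sum $W=\sum_vx^v$ over these $8g-8$ exponents.

\begin{alphacorollary}\label{c:C}
Let $r=2$, and let $\gamma$ have an odd number of colored vertices. Then $\sum_e\rk(I_e)t^{2e}$ is the constant term in $x$ of
\[
\Phi(t,x)=\frac{\prod_v(qtx^v;q)_\infty}{\prod_{\varepsilon\in E}(qt^2x_\varepsilon^2;q)_\infty(qt^2x_\varepsilon^{-2};q)_\infty}.
\]
\end{alphacorollary}

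As $q\to1$ the series $\Phi((1-q^{-1})t,x)$ tends coefficientwise to $\exp(tW)$. Its constant term is the quantum period of $M$, by \cite[Theorem~C]{BGM}.

\para{On earlier work, and on what remains open}
The quantum cohomology ring of $M$ in rank two is due to Mu\~noz \cite{Munoz}. Reading curve counts from an index on loops is an idea of Givental \cite{Givental}. In K-theory it was carried out for flag varieties by Braverman--Finkelberg \cite{BF}, and for abelian gauge theories by Aleshkin--Liu \cite{AL}.

The sum $V_\ell$ is a case of the equivariant Verlinde formula \cite{AGP,HL}, and \eqref{e:bethe} are the Bethe equations of the $q$-boson model \cite{Korff,OY}. That quasimaps to $M$ should be governed by a Toda chain is a prediction of Nekrasov--Shatashvili \cite{NS}.

Without insertions, Theorem~\ref{t:B} is the numerical form of the strange duality of Belkale \cite{Belkale} and Marian--Oprea \cite{MO}. We pass to a complementary set of roots, as in Witten \cite{Witten}. For a small number of fundamental insertions, a duality of this kind is known in physics from Giveon--Kutasov \cite{GK}. Our contribution is that torsion sheaves make it exact for all insertions.

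Our theorems concern quasimaps. Wall-crossing to stable maps is known for GIT quotients in K-theory \cite{ZZ}, and for sheaves on regular surfaces in cohomology \cite{Nesterov}. We neither prove nor use it for $M$. Our expansions are $q$-adic, and we do not prove the analytic estimates that the Gamma conjectures would require.

\para{Complements}
In \cite[Appendix~A]{BGM} it is conjectured that the toric variety of a 3-edge-connected trivalent graph has a small resolution. We settle this in Appendix~\ref{a:small}.

\begin{alphatheorem}\label{t:D}
The conjecture fails in genus $6$. For $g\geq24$ no colored trivalent graph gives a toric variety with a small resolution.
\end{alphatheorem}

Appendix~\ref{a:example} checks the first quantum correction in genus two by hand.

\section{Arcs and quasimaps}\label{s:arcs}

We first express the $I$-function through one Euler characteristic on the stack of all coherent sheaves. All functors are derived, and we often omit $\otimes$.

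\subsection{Reminder on stratifications}
Let $\fC_\beta$ be the smooth stack of coherent sheaves of class $\beta=(\text{rank},\text{degree})$, with universal sheaf $\cE$. Its K-group is the inverse limit over open substacks of finite type, and the restriction maps are surjective. Fix a theta characteristic $\kappa$ and a point $o\in C$, and put
\begin{gather*}
\bL(E,F)=(\mathrm R\Hom(E,F)[1])^\vee=\RG(C,EF^\vee\kappa^2),\qquad\bL=\bL(\cE,\cE),\\
\cD(E)=\det\RG(C,E\kappa)^{-1},\qquad\Theta=\cD(\cE)^r(\det\cE_o)^d,\\
\hG=\Sym\big(\tfrac q{1-q}\bL\big)=\sum_jq^j\hG_j .
\end{gather*}
We use this $\Theta$ on every $\fC_\beta$. Scaling a summand $E'$ acts on it with weight $-\theta(E')$, where $\theta=r\deg-d\rk$. The \emph{tautological classes} are the linear combinations of
\[
\RG\big(C^j,\mathcal G\otimes(\psi^{n_1}\cE\boxtimes\dots\boxtimes\psi^{n_j}\cE)\big),\qquad\mathcal G\in K(C^j),\quad n_i\in\mathbb Z,
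\]
where $\psi^n$ is the Adams operation. Their weights under the scaling of a summand are bounded.

Let $S$ be a Harder--Narasimhan stratum, with torsion given slope $+\infty$. Let $\nu$ be its normal bundle, and $Z$ the stack of associated graded sheaves. For a perfect complex $G$, the local cohomology $\RG_S(G)$ is filtered with associated graded
\begin{equation}\label{e:local}
\RG\big(Z,\ G\otimes\Sym\bL_{S/Z}\otimes\Sym\nu\otimes\det\nu\big)[-\rk\nu],
\end{equation}
which is finite-dimensional; see \cite[\S1]{TW} and \cite{HL}. The same filtration exists for any $\Theta$-stratum of a smooth stack, such as the locus where the torsion has a given length. Under the scaling of an initial segment of the graded sheaf, $\bL_{S/Z}$ and $\nu$ have weights $\leq0$. So \emph{a stratum contributes nothing if $G$ has only negative weights for such a scaling}.

The \emph{height} of $E$ is the maximum of $\theta$ on its subsheaves. It is attained on the initial segment with slopes $>d/r$. Sheaves of height $\leq h$ form an open substack $U_h\subset\fC_\beta$ of finite type. For $\beta=(r,d)$ we have $U_0=X\times B\mathbb G_m$, where $X$ is the moduli space of stable bundles with varying determinant.

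\begin{lemma}\label{l:truncate}
Let $U\supset U_h$ be an open union of strata and $G$ a perfect complex on it. Assume that $U$ has finite type or that $G$ is tautological. There is a constant $b$ such that
$\RG(U,\Theta^\ell\hG_jG)\to\RG(U_h,\Theta^\ell\hG_jG)$ is an isomorphism for $j<(h+1)\ell-b$.
\end{lemma}

\begin{proof}
On a stratum outside $U_h$, scale the segment with slopes $>d/r$. The weights of $\Theta^\ell$, $\hG_j$ and $G$ are at most $-(h+1)\ell$, $j$ and a constant $b$.
\end{proof}

For $\beta_1+\beta_2=(r,d)$ let $\fE$ be the stack of extensions $0\to E_1\to E\to E_2\to0$. It has a projective map $p\colon\fE\to\fC_{r,d}$, and $\pi\colon\fE\to\fC_{\beta_1}\times\fC_{\beta_2}$ is a vector bundle stack. For a class $G$ on $\fC_{\beta_1}\times\fC_{\beta_2}$ put $\mathsf m(G)=p_*\pi^*G$. Define $\mathsf m'(G)$ in the same way, with $E_2$ as the subsheaf. Write $\bL_{ij}=\bL(E_i,E_j)$.

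\begin{lemma}\label{l:kernel}
A class on $\fC_{r,d}$ which vanishes on $U_0$ agrees on $U_h$ with a finite sum of classes $\mathsf m(G)$ with $\theta(\beta_1)>0$.
\end{lemma}

\begin{proof}
By coprimality an unstable sheaf has no Harder--Narasimhan factor of slope $d/r$. So a sheaf of height $j>0$ has a unique subsheaf $E_1$ with $\theta(E_1)=j$, and $\Hom(E_1,E_2)=0$. Hence $p$ identifies $U_j\setminus U_{j-1}$ with the finite disjoint union of the stacks $p^{-1}(U_j)$ for $\theta(\beta_1)=j$.

Each of these is the preimage under $\pi$ of an open substack, so its K-classes are restrictions of classes $\pi^*G$. By the localization sequence, a class which vanishes on $U_{j-1}$ agrees on $U_j$ with a sum of such $\mathsf m(G)$. Now use induction on $j$.
\end{proof}

\subsection{The $I$-function}
A $\mathbb G_m$-fixed quasimap with no base point at $\infty$ is the Rees sheaf of a finite filtration $0\subset\dots\subset E_i\subset E_{i+1}\subset\dots\subset E$ of a stable bundle by subsheaves, taken up to a shift of the index. Its degree is $e=-\sum_i\theta(E_i)\geq0$. The filtrations of degree $e$ form a smooth projective scheme $p_e\colon\mathrm{Fil}_e\to X$. The fibre of the Rees sheaf at $0$ is $\cE_q=\bigoplus_iq^{-i}\gr_i\cE$, and $\Theta(\cE_q)=q^e\Theta$.

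\begin{definition}\label{d:I}
For a class $F$ on $\fC_{r,d}$ of weight zero under scalars, we put
\[
I_e(F)=p_{e*}\Big(F(\cE_q)\otimes\Sym\Big[\frac{\bL(\cE_q,\cE_q)-q\bL}{1-q}\Big]^{\mathrm{mov}}\Big)\in K(X)\otimes\mathbb Q(q),
\]
and $I_e=I_e(1)|_M$. The fraction is a Laurent polynomial in $q$, and ``mov'' deletes its $q^0$ term. Rational functions are expanded at $q=0$.
\end{definition}

The fraction is the virtual cotangent space to quasimaps. So this is the usual localization formula, with $q$ replaced by $q^{-1}$ compared with \cite{ZZ}.

Fix $h$. We shall compare the sequences
\[
\mathcal A_\ell(F)=\chi(U_h,\Theta^\ell\hG F),\qquad
\mathcal B_\ell(F)=\sum_{e\leq h}q^{e\ell}\chi(X,\Theta^\ell\hG I_e(F)).
\]
Both obey a shift relation, which comes from Langton's elementary modification along the special fibre.

\begin{lemma}\label{l:shift}
Let $\theta_1=\theta(\beta_1)>0$, and let $G$ have weights $(w,-w)$ under the scalings of $(E_1,E_2)$. Then
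\[
\mathcal A_\ell(\mathsf m(G))=q^{\theta_1\ell-w}\mathcal A_\ell(\mathsf m'(G))+O(q^{(h+1)\ell}),
\]
and the same holds for $\mathcal B$. Moreover $\mathcal B_\ell(F)$ depends only on $F|_{U_h}$.
\end{lemma}

\begin{proof}
We start with $\mathcal B$. Virtual localization \cite{FG} along the fibres of $p$ writes $I_e(\mathsf m(G))$ as a pushforward from the space of refinements $E_{i-1}\subset E_{i-1/2}\subset E_i$. Let $\cE'_q\subset\cE_q$ be the resulting graded subsheaf and $\cE''_q$ the quotient. The relative cotangent complex of $p$ is $-\bL_{12}$, so the integrand is
\[
G(\cE'_q,\cE''_q)\otimes\Sym\Big[\frac{\bL_{11}+\bL_{22}+\bL_{21}+q\bL_{12}-q\bL}{1-q}\Big]^{\mathrm{mov}},
\]
with the $\bL_{ij}$ evaluated on $(\cE'_q,\cE''_q)$. The same data are a refinement of the filtration $(E_{i+1/2})_i$. This filtration has degree $e-\theta_1$, graded subsheaf $\cE''_q$ and quotient $q\cE'_q$. In the integrand for $\mathsf m'(G)$ the fraction is therefore unchanged, and $G$ is multiplied by $q^w$. Thus
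\[
I_e(\mathsf m(G))=q^{-w}I_{e-\theta_1}(\mathsf m'(G)).
\]
The construction also shows that $\theta\leq e$ on graded subsheaves of $\gr E$. So $\gr E$ has height at most $e$, which gives the last claim.

Now consider $\mathcal A_\ell(\mathsf m(G))=\chi(p^{-1}U_h,\Theta^\ell\hG\,\pi^*G)$. Put $\fE_n=\pi^{-1}(U_n\times U_n)$. Choose $n>\theta_1+2h+2$, and then $h'$ and $n'$, so that
\[
p^{-1}U_h\subset\fE_n\subset p^{-1}U_{h'}\subset\fE_{n'}.
\]
We compare the cohomology of the $q^j$ coefficient on these four stacks, for $\ell\gg0$ and $j<(h+1)\ell-b$. By Lemma~\ref{l:truncate}, restriction from the third to the first is an isomorphism.

Next, $\pi_*\mathcal O=\Sym\bL_{21}$, and $p^*\hG_j$ is filtered by pullbacks along $\pi$. By the scaling of $E_1$, only the $\Sym^a\bL_{21}$ with $a\leq\theta_1\ell+j+|w|$ contribute. On a stratum of $U_{n'}\times U_{n'}$ where one factor has height $>n$, the relevant weights are at most $-n\ell+a+j$ plus a constant. This is negative, so restriction from the fourth stack to the second is an isomorphism.

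It follows that all three restriction maps are isomorphisms. The same estimates apply to $\mathsf m'$. Up to $O(q^{(h+1)\ell})$ we obtain
\begin{align*}
\mathcal A_\ell(\mathsf m(G))&=\chi\Big(U_n\times U_n,\ \Theta^\ell G\Sym\frac{q\bL_{11}+q\bL_{22}+\bL_{21}+q\bL_{12}}{1-q}\Big),\\
\mathcal A_\ell(\mathsf m'(G))&=\chi\Big(U_n\times U_n,\ \Theta^\ell G\Sym\frac{q\bL_{11}+q\bL_{22}+q\bL_{21}+\bL_{12}}{1-q}\Big).
\end{align*}
A term of degree $a$ in $\bL_{21}$ and $a'$ in $\bL_{12}$ contributes only if $a'-a=\theta_1\ell-w$. In the first line it carries an extra factor $q^{a'-a}$.
\end{proof}

\begin{proposition}\label{p:arcs}
Let $F$ be a tautological class of weight zero, possibly twisted by a line bundle from the variety $\operatorname{Pic}^dC$. Then
\[
\chi(\fC_{r,d},\Theta^\ell\hG F)\sim\sum_{e\geq0}q^{e\ell}\chi(X,\Theta^\ell\hG I_e(F)).
\]
\end{proposition}

\begin{proof}
Put $\Delta=\mathcal A-\mathcal B$. By Lemma~\ref{l:truncate} it suffices to prove that $\Delta_\ell(F)=O(q^{s\ell})$ for $1\leq s\leq h+1$ and for \emph{all} classes $F$ of weight zero. For $s=1$ this follows from the same lemma and $I_0(F)=F|_X$.

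Assume it for some $s\leq h$. By Lemmas~\ref{l:kernel} and~\ref{l:shift}, we get the bound $O(q^{(s+1)\ell})$ for every class which vanishes on $U_0$. One such class is $(\Theta-1)^{\dim X+1}F$. Since $\Delta_\ell(\Theta F)=\Delta_{\ell+1}(F)$, an iterated finite difference of $\Delta_\ell(F)$ is $O(q^{(s+1)\ell})$. The sequence and its differences tend to zero $q$-adically. Summing repeatedly from $\ell$ to $\infty$ gives the same bound for $\Delta_\ell(F)$.
\end{proof}

\section{Strange duality with descendants}\label{s:duality}

In this section $r,k\geq1$ and $d,d'\in\mathbb Z$ are arbitrary. Put $N=r+k$ and $c=d+d'$, and let
\[
\cL_k=\cD(\cE)^k\otimes\cD(\det\cE)\otimes(\det\cE_o)^c .
\]
By \eqref{e:local}, only finitely many strata contribute to the cohomology of $\cL_k$ times a tautological class.

\subsection{The statement}
Let $H=H^*(C,\mathbb C)$ and $\int=\int_C$. We also write $\kappa$ for $\ch\kappa$, and we use the symbol $P_n$ for $\ch\psi^n\cE$. Following \cite[\S1]{TW}, for $\alpha_i\in H$ we set
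\[
\Big\langle\prod_{i=1}^j\int\alpha_iP_{n_i}\Big\rangle=\int_{C^j}(\alpha_1\times\dots\times\alpha_j)\,\ch\,\mathrm{pr}_*\big(\cL_k\otimes\boxtimes_i\psi^{n_i}\cE\big),
\]
where $\mathrm{pr}\colon C^j\times\fC_{r,d}\to C^j$. This is a linear functional on polynomial functions of the $H$-valued supervariables $P_n$, $n\neq0$. It computes $\chi(\fC_{r,d},\cL_kF)$ for tautological $F$. Let $\langle-\rangle'$ be the same functional for $\cL_r$ on $\fC_{k,d'}$.

Adams--Riemann--Roch gives $\psi^n\RG(C,Y\kappa)=\frac1n\RG(C,(\psi^nY)\kappa)$. Hence
\begin{equation}\label{e:ARR}
\Sym\RG(C,Y\kappa)\quad\text{corresponds to}\quad\exp\sum_{n\geq1}\frac1{n^2}\int\ch\psi^nY .
\end{equation}

Let $*$ be the algebra automorphism of $H$ which acts on $H^j$ by $(\sqrt{-1})^j$. Thus $\int\alpha^*=-\int\alpha$ and $\kappa^*=\kappa^{-1}$. Fix $f,f'\in q\mathbb Z[[q]]$ with $(1+f)(1+f')=1$, and put $\lambda_n=1+f'(q^n)$. For $H$-valued supervariables $s_n,t_n$ we define
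\begin{align*}
F_{s,t}&=\exp\sum_{n\geq1}\frac1{n^2}\int(s_nP_n+t_nP_{-n}),\\
\widetilde F_{s,t}&=\exp\sum_{n\geq1}\frac{\lambda_n}{n^2}\int\big(\kappa^nt_n^*P_n+\kappa^ns_n^*P_{-n}-\kappa^{-n}s_nt_n\big).
\end{align*}
Comparing coefficients defines a linear map $F\mapsto\widetilde F$ on polynomial functions.

\begin{theorem}\label{t:duality}
For every polynomial function $F$ we have
\[
\big\langle F\,\Sym(f\bL)\big\rangle=(-1)^{kd+rd'}\prod_{n\geq1}\lambda_n^{2-2g}\cdot\big\langle\widetilde F\,\Sym(f'\bL)\big\rangle'.
\]
\end{theorem}

\subsection{A sum over roots}
Consider equivariant families of line bundles $L,L'$, with weights $z,z'$ and Chern characters $e^\zeta,e^{\zeta'}$. Then $\ch\cD(L)=e^{-\frac12\int\zeta^2}$. Put $\delta(x)=(1-x)(1-x^{-1})$. By Serre duality
\begin{equation}\label{e:pair}
\ch\Sym\big(\bL(L,L')+\bL(L',L)\big)=(-1)^{\deg L-\deg L'}e^{-\frac12\int(\zeta-\zeta')^2}\delta(z/z')^{1-g}.
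\end{equation}

We use the abelianization theorem of Teleman--Woodward \cite[\S2]{TW}. It computes the index of a line bundle of positive level times a tautological class on the stack of \emph{vector bundles}, summed over all degrees, as follows. Restrict to $\bigoplus L_i$, multiply by $\prod_{i\neq j}\Sym\bL(L_i,L_j)$, integrate over the Jacobians and sum over the degrees of the $L_i$. Then integrate the resulting distribution over the regular part of the compact torus modulo the Weyl group.

Suppose that the integrand is a function of the weights times $\prod_ie^{\int\cW(\zeta_i)}$. The sum over degrees imposes $e^{\cW'}=1$, and the Jacobian integrals are Gaussian. The result is a sum over sets of distinct solutions, in which each solution contributes
\begin{equation}\label{e:root}
\eta_i^{g-1}e^{\int\cW(\zeta_i)}.
\end{equation}
Here $\zeta_i$ is the cohomology-valued solution, the branch is chosen so that $\cW'(\zeta_i)=0$, and $\eta_i$ is the $H^0(C)$-component of $-\cW''(\zeta_i)$.

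We now add the torsion strata, for a convenient family of insertions. Let $A=\bigoplus_{j=1}^mA_j$ and $B=\bigoplus_{j=1}^mB_j$ be sums of Poincar\'e bundles, of arbitrary degrees, normalized at $o$ and parametrized by independent Jacobians. Give $A_j^\vee$ and $B_j$ weights $a_j$ and $b_j$. Put
\[
\hat a_j=\ch(\kappa A_j^\vee),\quad\hat b_j=\ch(\kappa B_j),\quad s_n=\sum_j\hat a_j^n,\quad t_n=\sum_j\hat b_j^n .
\]
By \eqref{e:ARR} we then have $F_{s,t}=\Sym(\bL(\cE,A)+\bL(B,\cE))$. The first $m$ power sums have invertible Jacobian where the $a_j$ are distinct, and the integer degrees are Zariski dense. So an identity in $s,t$ can be checked on these insertions, as $m$ varies. Set
\begin{gather*}
\cW(\zeta)=-\tfrac N2\zeta^2+\zeta\log y+\sum_j\big(\Li_2(\hat a_je^\zeta)+\Li_2(\hat b_je^{-\zeta})\big),\\
\Omega=\sum_{j,l}\int\Li_2(\hat a_j\hat b_l/\kappa),\qquad\nu_a=\sum_j\int\log\hat a_j,\qquad\nu_b=\sum_j\int\log\hat b_j,\\
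\sA(z)=\prod_j(1-a_jz),\qquad\sB(z)=\prod_j(1-b_j/z).
\end{gather*}
The weights of the solutions of $e^{\cW'}=1$ are the roots $z_i$ of
\[
\Pi(z)=z^m\big(z^N\sA(z)-y\sB(z)\big).
\]
For small $a,b$ on a generic ray, there are $N$ \emph{middle} roots near the $N$th roots of $y$, one \emph{large} root near each $1/a_j$, and one \emph{small} root near each $b_j$. For a set $D$ of roots, let $z_D,\sA_D,\sB_D$ be the products of $z,\sA,\sB$ over $D$, and put $\rho_D=\prod_{i\in D,\,j\notin D}(1-z_j/z_i)$. We write $\doteq$ for equality up to an invertible factor which is independent of $y$ and is a function of $\hat a$ times a function of $\hat b$.

\begin{proposition}\label{p:roots}
For fixed $c$ we have $\sum_d((-1)^{r-1}y)^d\langle F_{s,t}\rangle=\sum_SZ_S$, summed over the sets $S$ of $r$ middle roots. Each $Z_S$ is a power series in $a,b$, whose constant term is the value of $z_S^c\prod_{i\in S,\,j\text{ middle},\,j\notin S}(1-z_j/z_i)^{g-1}$ at $a=b=0$. If $D$ is the union of $S$ and all large roots, then
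\[
Z_S\doteq y^{\nu_a-m(g-1)}\,e^{-\Omega}\,z_D^c\,(\sA_D\rho_D)^{g-1}\prod_{i\in D}e^{\int\cW(\zeta_i)} .
\]
\end{proposition}

\begin{proof}
Stratify by the length $n$ of the torsion $T\subset E$, and put $E'=E/T$. By \eqref{e:local} the stratum contributes an index over the pairs $(E',T)$, with the extra factor $\Sym(\bL(E',T)+\bL(T,E'))$ expanded in negative weights of $T$. Only finitely many $n$ contribute to each order in $a$.

The factor $\Sym\bL(T,A)$ is the algebra of functions on the space of extensions $0\to A\to K\to T\to0$. Stratify this space by the length of the torsion $T_0\subset K$. This is a $\Theta$-stratification, with normal bundles $\Ext^1(T_0,K/T_0)$. If $T_0\neq0$, then $\cL_k$ has negative weight for the scaling of $T_0$, and all remaining factors have weights $\leq0$. So only the open part where $K$ is locally free contributes. It is the Quot scheme of length $n$ quotients of $A^\vee$.

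We localize on this Quot scheme, and we abelianize $E'$. The fixed loci are products of symmetric powers of $C$, on which $K=\bigoplus K_j$ with $A_j\subset K_j$. Put $\widetilde K=E'\oplus K$, a sum of $r+m$ line bundles, so that $E=\widetilde K-A$ in K-theory. The symmetric algebras not involving $B$ are those of the off-diagonal terms of
\[
\bL(E,E)+\bL(E,A)=\bL(\widetilde K,\widetilde K)-\big(\bL(A,\widetilde K)+\bL(\widetilde K,A)\big)+\bL(\widetilde K,A).
\]
Each symmetric power of $C$ is the projectivization of $\mathrm R\Hom(A_j,K_j)$ over a Jacobian. Integration over it inserts the diagonal term $\Sym(-\bL(A_j,K_j))$, integrates over the Jacobian, and takes the residue of $dz/z$ at $z=1/a_j$, where $z$ is the weight of $K_j$. This also holds, with result zero, if $\deg K_j<\deg A_j$.

Now apply \eqref{e:pair}, and write $\ch A_j=e^{\alpha_j}$. Including $\cL_k$, the quadratic terms are $-\frac12\int$ of
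\[
k\Big(\sum\zeta_i^2-\sum\alpha_j^2\Big)+\Big(\sum\zeta_i-\sum\alpha_j\Big)^2+\sum_{i<i'}(\zeta_i-\zeta_{i'})^2-\sum_{i,j}(\zeta_i-\alpha_j)^2 .
\]
This is $N\sum\zeta_i^2$ plus a function of $\alpha$. The signs give $(-1)^{(r-1)d}$ up to a constant. So the whole integrand is, in the sense of $\doteq$,
\[
y^{-\deg A}e^{-\Omega}\prod_iz_i^ce^{\int\cW(\zeta_i)}\prod_{i<i'}\delta(z_i/z_{i'})^{1-g}\prod_{i,j}\delta(a_jz_i)^{g-1}.
\]

The sum over the degrees in $E'$ selects $S$, with the factors \eqref{e:root}. This defines $Z_S$. It is a power series, because the Quot scheme pushforward is one, and its constant term comes from $n=0$.

The sum over $\deg K_j$ is a geometric series in $\phi=y\sB/(z^N\sA)$. For small $a$ it converges on a circle which surrounds $1/a_j$ and the nearby root. We may start it in a very negative degree, and then its sum has no pole at $1/a_j$. The remaining pole is the large root $\phi=1$. There $-z\phi'=\eta$, so it again contributes \eqref{e:root}.

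Finally,
\[
\eta_i=\frac{z_i\Pi'(z_i)}{z_i^{N+m}\sA(z_i)}\doteq\frac{z_i^m}{\sA(z_i)}\prod_{j\neq i}(1-z_j/z_i),
\qquad\prod_j\delta(a_jz_i)\doteq\frac{\sA(z_i)^2}{z_i^m},
\]
and $\deg A=m(g-1)-\nu_a$. This gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{t:duality}}
\para{The case $f=0$}
Apply Proposition~\ref{p:roots} a second time, with $(r,k,y,\hat a,\hat b)$ replaced by $(k,r,y^{-1},\kappa\hat b^*,\kappa\hat a^*)$. The roots become $1/z_i$. Let $Z'_S$ be the term given by the complement $D'$ of $D$.

The automorphism $*$ changes the sign of each $\int\cW(\zeta_i)$. The two twists by $\kappa$ multiply its exponential by $(\sA\sB)(z_i)^{1-g}$. Also $\Omega$ becomes $-\Omega$, and $\rho_D$ is unchanged. Thus
\[
Z'_S\doteq y^{\nu_b}e^{\Omega}z_{D'}^{-c}(\rho_D/\sA_{D'})^{g-1}\prod_{i\in D'}e^{-\int\cW(\zeta_i)} .
\]
The ratio therefore involves only the set $R$ of all roots:
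\[
Z_S/Z'_S\doteq y^{\nu_a-\nu_b-m(g-1)}e^{-2\Omega}z_R^c\,\sA_R^{g-1}\prod_{i\in R}e^{\int\cW(\zeta_i)} .
\]
Evaluating $\Pi$ at $0$, $1/a_j$ and $b_l$ gives $z_R=\pm y\prod b/\prod a$ and
\begin{align*}
\prod_i(1-a_jz_i)&=\pm\frac{y\,a_j^{N+m}}{\prod a}\prod_l(1-a_jb_l),\\
\prod_i(1-b_l/z_i)&=\pm\frac{b_l^{N+m}}{y\prod b}\prod_j(1-a_jb_l).
\end{align*}
Up to sign, the logarithms of these three products are the derivatives of $\sum_R\cW(\zeta_i)$ with respect to $\log y$, $\log a_j$ and $\log b_l$. Hence this sum equals
\[
\sum_{j,l}\Li_2(a_jb_l)+\log y\sum_j\log(b_j/a_j),
\]
plus functions of $a$, of $b$ and of $y$ separately. Substituting $\hat a,\hat b$ and integrating over $C$, we find
\[
\prod_Re^{\int\cW(\zeta_i)}\doteq y^{\nu_b-\nu_a}e^{\Omega}\prod_{j,l}(1-a_jb_l)^{1-g},
\qquad\sA_R\doteq y^m\prod_{j,l}(1-a_jb_l).
\]

So the power series $e^\Omega y^{-c}Z_S/Z'_S$ is independent of $y$, and is a series in $a$ times a series in $b$. Scaling all sheaves by $\mu$ shows that it is invariant under $(a,b,y)\mapsto(a/\mu,\mu b,\mu^Ny)$. Setting $b=0$, and then $a=0$, shows that it is constant.

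At $a=b=0$ the product of the middle roots is $(-1)^{N-1}y$, so the constant is $(-1)^{(N-1)c}$. Sum over $S$ and take the coefficient of $y^d$. The total sign is $(-1)^{(r-1)d+(N-1)c+(k-1)d'}=(-1)^{kd+rd'}$. Since $\Omega=\sum n^{-2}\int\kappa^{-n}s_nt_n$, this is the theorem for $f=0$.

\para{The general case}
Fix $n$, put $u=f(q^n)$, and give $H$ the pairing $(s,t)=n^{-2}\int\kappa^{-n}st$. The $n$th factor of $F_{s,t}$ is $\exp((s,\kappa^nP_n)+(t,\kappa^nP_{-n}))$. By \eqref{e:ARR}, that of $\Sym(f\bL)$ is $\exp u(\kappa^nP_n,\kappa^nP_{-n})$. Inserting it therefore amounts to applying $e^{u(\partial_s,\partial_t)}$.

On the dual side, the $n$th factor for $f=0$ is $e^{-(s,t)+(s,x)+(t,x')}$, where $x^*=-P_{-n}$ and $x'^*=-P_n$. The superdimension of $H$ is $2-2g$, so the Gaussian integral gives
\[
e^{u(\partial_s,\partial_t)}e^{-(s,t)+(s,x)+(t,x')}=(1+u)^{2g-2}\exp\frac{-(s,t)+(s,x)+(t,x')+u(x,x')}{1+u}.
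\]
Here $(1+u)^{-1}=\lambda_n$, $-u/(1+u)=f'(q^n)$ and $(x,x')=-n^{-2}\int\kappa^nP_nP_{-n}$. The product over $n$ converges $q$-adically and gives the theorem. \qed

\section{The quantum Verlinde formula}\label{s:verlinde}

We return to coprime $r,d$. Let $\Xi=\cD(\det\cE)(\det\cE_o)^{\deg\cE}$. It is the pullback of a principal polarization $\vartheta$ on the Picard variety. Let $F\mapsto\widetilde F$ be the transform with $\lambda_n=1-q^n$.

\begin{theorem}\label{t:descendants}
For every tautological class $F$ of weight zero we have
\[
(q)_\infty^{2-2g}\,\chi\big(\fC_{r\ell,d\ell},\ \Theta\,\Xi\,\widetilde F\,\Sym(-q\bL)\big)\sim\sum_{e\geq0}q^{e\ell}\chi\big(X,\Theta^\ell\,\Xi\,\hG\,I_e(F)\big).
\]
\end{theorem}

\begin{proof}
Take $k=r\ell$ and $d'=d\ell$. Then $\cL_k=\Theta^\ell\Xi$ on $\fC_{r,d}$ and $\cL_r=\Theta\Xi$ on $\fC_{k,d'}$, and $kd+rd'$ is even. Combine Theorem~\ref{t:duality} with Proposition~\ref{p:arcs}.
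\end{proof}

\begin{remark}
The class $\ch\psi^n\cE_q=\sum_iq^{-in}\ch\psi^n\gr_i\cE$ is an exponential polynomial in $n$. Replacing each exponential by $1$ gives $\ch\psi^n\cE$. So Theorem~\ref{t:descendants} also determines the pairings of $I_e(F)$ with all tautological classes on $X$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Take $F=1$. On a torsion stratum the only factor of $\Sym(-q\bL)$ with positive weights is the exterior algebra of $\nu^\vee$. It is offset by $\det\nu$ in \eqref{e:local}, and $\Theta$ has negative weight. So only vector bundles contribute on the left.

Next we remove $\Xi$. Let $G$ be a class in rank $r'$ which is invariant under tensoring by the Jacobian. Pulling back by multiplication by $r'$ shows that the pushforward of $\Theta^jG$ to the Picard variety has Chern character proportional to $\exp(jr\vartheta/r')$. On the left, omitting $\Xi$ therefore divides the index by $(\ell+1)^g$. On the right, passing from $X$ to $M$ divides by the same number. Moreover $\hG|_M=(q)_\infty^{1-g}\hG_M$.

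It remains to see that $V_\ell$ is the index of $\Theta\Sym(-q\bL)$ on bundles of rank $k=r\ell$. We may sum over all degrees, since $\Theta$ has nonzero central weight unless the degree is $d\ell$. We use abelianization once more. By \eqref{e:ARR} and \eqref{e:pair}, raising $\deg L_i$ by one multiplies the integrand by $Y_i^{-1}$. This imposes \eqref{e:bethe}, and divides by the determinant in $\mathsf h$. The Jacobian integrals give the $g$th power of this determinant. The remaining factors are $(\prod w_i)^d$ and the $(g-1)$th power of the fraction in $\mathsf h$.
\end{proof}

\para{Rank two}
Let $r=2$ and $k=2\ell$, and let $\gamma$ be as in Corollary~\ref{c:C}. Manon's polytope is $P=\{u\in\mathbb R^E:\langle v,u\rangle\geq-1\text{ for all exponents }v\}$.

\begin{proposition}\label{p:lattice}
Put $n_v=\frac\ell2+\langle v,u\rangle$ and $a_\varepsilon=\ell+2u_\varepsilon$. Then
\[
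V_\ell=\sum_u\frac{\prod_{\varepsilon\in E}(q)_{a_\varepsilon}(q)_{k-a_\varepsilon}}{\prod_v(q)_{n_v}},
\]
summed over the points $u\in\frac\ell2P$ at which all $n_v$ are integers.
\end{proposition}

\begin{proof}
For a function $\varphi$ on $\mathcal S_k$ put $\tr\varphi=\sum_w\varphi(w)/\mathsf h(w)$. Let $\sigma_0,\dots,\sigma_k$ be the elementary symmetric functions of $w$.

By abelianization in genus zero, $\tr\sigma_a$ is the index of $\cD^2\Sym(-q\bL)\Lambda^a\cE_o$ on bundles over $\mathbb P^1$. For a nontrivial bundle, either the summand of highest slope has slope $\geq1$, or the summand of lowest slope has slope $\leq-1$. Scale the former, or scale the latter inversely. Then $\cD^2\Lambda^a\cE_o$ has negative weights, and $\det\nu$ offsets $\Sym(-q\bL)$ as before. So only the trivial bundle contributes, and $\tr\sigma_a=\delta_{a,0}/(q)_k$.

Put $Q(x)=\prod(x-w_i)$. The equations \eqref{e:bethe} say that
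\[
q^kx^2Q(x/q)+Q(qx)=(x^2+\tau x+1)Q(x)
\]
for some $\tau=\tau(w)$. Equivalently,
\begin{equation}\label{e:rec}
\tau\sigma_a=(1-q^{a+1})\sigma_{a+1}+(1-q^{k-a+1})\sigma_{a-1}.
\end{equation}
We claim that
\begin{equation}\label{e:triple}
\tr(\sigma_{a_1}\sigma_{a_2}\sigma_{a_3})=\frac1{(q)_{n_0}(q)_{n_1}(q)_{n_2}(q)_{n_3}},
\end{equation}
where $n_0=k-\frac12\sum a_j$ and $n_i=\frac12\sum a_j-a_i$. The right side is zero unless all $n_i$ are non-negative integers.

The claim holds for $a_2=a_3=0$. By induction it suffices to show that the difference operator in \eqref{e:rec} has the same effect on the right side in each of the three indices. Let $\sum a_j$ be odd and put $x_i=q^{n_i+1/2}$. In the first index the result is $\prod_i(q)_{n_i+1/2}^{-1}$ times
\[
(1-x_2x_3)(1-x_0)(1-x_1)+(1-x_0x_1)(1-x_2)(1-x_3).
\]
This equals $2-\sum x_i+\sum_{i<j<l}x_ix_jx_l-2x_0x_1x_2x_3$, which is symmetric. The claim follows.

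In particular $\tr(\sigma_a\sigma_b)=\delta_{a,b}/((q)_a(q)_{k-a})$. By \eqref{e:rec}, $\tau$ separates the points of $\mathcal S_k$ and preserves the span of the $\sigma_a$. So the $\sigma_a$ are an orthogonal basis of the functions on $\mathcal S_k$, and
\[
\sum_a(q)_a(q)_{k-a}\,\sigma_a(w)\sigma_a(w')=\mathsf h(w)\,\delta_{w,w'}.
\]
Equation \eqref{e:triple} also gives $\sigma_k\sigma_a=\sigma_{k-a}$.

Now contract the tensors \eqref{e:triple} along the edges of $\gamma$, replacing each label $a$ by $k-a$ at the colored vertices. This is the sum in the statement. By the last two identities it equals $\sum_w\sigma_k\,\mathsf h^{\#E-\#V}=V_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:C}]
Let $n=3g-3$. Theorem~\ref{t:A} and Proposition~\ref{p:lattice} give
\begin{equation}\label{e:expansion}
\sum_u\Phi(q^{\ell/2},q^u)\sim(q)_\infty^{n}\sum_eq^{e\ell}\chi(M,\Theta^\ell\hG_MI_e).
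\end{equation}
On the right, the coefficient of $\ell^nq^{e\ell}$ is $\rk(I_e)\,\Theta^n/n!$.

Restrict to $\ell=pi$ with $p$ sufficiently divisible, so that $u$ runs over the lattice points of the $i$th dilate of a lattice polytope. Each monomial $t^jx^m$ of $\Phi$ becomes $q$ to the power of a non-negative linear function on the cone over this polytope. By Brion's formula its sum is an exponential polynomial in $\ell$, of degree $<n$ unless $m=0$. For $m=0$ the leading term is $q^{j\ell/2}\ell^n$ times a fixed volume.

We may extract leading terms monomial by monomial. To see this, form generating functions in a variable $T$ which counts $i$, and multiply by $(T;q)_\infty^{n+1}$. A triangulation of the cone shows that each monomial gives a $q$-adic entire function, bounded on each disc independently of the monomial. The coefficient of $t^j$ in $\Phi$ has valuation at least $j/2$, so the sum converges on each disc. Evaluation at $T=q^{-pe}$ extracts the coefficient of $\ell^nq^{e\ell}$, up to a fixed nonzero factor.

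Hence $\rk I_e$ is the coefficient of $t^{2e}x^0$ in $\Phi$, times a factor independent of $e$. The case $e=0$ shows that this factor is $1$.
\end{proof}

\appendix

\section{Small resolutions do not exist in large genus}\label{a:small}

Let $N_\gamma\subset\mathbb Z^E$ be the lattice spanned by the exponents. The toric variety $X_\gamma$ of \cite{BGM} is given by the fan in $N_\gamma$ over the faces of their convex hull. It is Gorenstein, and for $g\geq3$ it is terminal exactly when $\gamma$ has no bridge \cite[Appendix~A]{BGM}. A Gorenstein variety with a small resolution is terminal, so graphs with bridges never give one.

\begin{proposition}\label{p:obstruction}
Suppose that $\gamma$ contains two vertex-disjoint connected subgraphs $H_1,H_2$ of genus at least two. Then $X_\gamma$ has no small resolution, for any coloring.
\end{proposition}

\begin{proof}
We may assume that $\gamma$ has no bridges, and hence no loops. The exponents then have entries $0,\pm1$ and are primitive. A small resolution is toric, because the vector fields of the torus extend across codimension two. Its fan is a smooth refinement with no new rays. It therefore suffices to find a lattice point in the cone over a face which is not a sum of exponents on that face.

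After pruning we may assume that the $H_i$ have no leaves. Choose a partition $V=V_1\sqcup V_2$, with $V_i$ containing the vertices of $H_i$, for which the set $Z$ of edges between the parts is smallest. Both parts are connected, since otherwise we could move a component across. No vertex meets two edges of $Z$, since it would lie outside the $H_i$ and could be moved. Each part contains a vertex which does not meet $Z$, namely a vertex of valence three in $H_i$.

The sum of the coordinates indexed by $Z$ is at most $1$ on all exponents. The face where it equals $1$ contains two exponents for each endpoint of each $\varepsilon\in Z$, and these two have sum $2\varepsilon$. So $z=\sum_{\varepsilon\in Z}\varepsilon$ lies in the cone over this face. It also lies in $N_\gamma$. Indeed $2\mathbb Z^E\subset N_\gamma$, and a sum of one exponent for each vertex of $V_1$ is congruent to $z$ modulo $2$.

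Suppose that $z$ is a sum of exponents on the face. The coordinates indexed by $Z$ show that exactly one summand belongs to an endpoint of each $\varepsilon\in Z$. Let $V'$ be the set of these endpoints. Every other coordinate of $z$ vanishes, so an edge outside $Z$ with one end in $V'$ has both ends in $V'$. Thus $V'$ contains $V_1$ or $V_2$. This is impossible, since every vertex of $V'$ meets $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Join the bivalent vertices of two copies of $K_{2,3}$ by a matching. The result is trivalent of genus $6$, and Proposition~\ref{p:obstruction} applies to it. It is 3-edge-connected. Indeed, removing two edges either leaves both copies connected, or isolates a bivalent vertex in one copy and leaves the matching and the other copy intact.

Now let $g\geq24$, and let $R$ be the least integer with $2^R>2g-2$. Then $4R\leq g$. Take a breadth-first spanning tree of $\gamma$. If at most one edge outside the tree had an endpoint of depth $<R$, then one branch at the root would contain a full binary tree with $2^R-1$ vertices, which is too many.

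So there are two such edges. Together with the paths from their ends to the root, they form a connected subgraph of genus two with $s\leq4R-1$ vertices. At most $3s-(s+1)$ edges of $\gamma$ meet these vertices. After deleting them, the number of edges exceeds the number of vertices by at least $g-s\geq1$. Hence some component has genus at least two, and Proposition~\ref{p:obstruction} applies.
\end{proof}

\section{A calculation in genus two}\label{a:example}

For $r=g=2$ the variety $M$ is an intersection of two quadrics in $\mathbb P^5$. Although Theorem~\ref{t:A} is asymptotic, the first quantum correction can be seen at $\ell=1$. For the theta graph Proposition~\ref{p:lattice} has six terms, each equal to $(q)_2$. So $V_1/(q)_\infty=6+6q^3+\cdots$. From $\Omega_M=6\Theta^{-1}-1-2\Theta^{-2}$ one finds $\chi(\Theta\hG_M)=6+70q^3+\cdots$.

The filtrations of degree one form the universal line $\mathbb P(\mathcal V)$ over an abelian surface, where $\mathcal V$ is the pushforward of $\Theta$. It has $c_1^2=32$ and $c_2=16$. The leading term of the integrand in Definition~\ref{d:I} is $q^2$ times the relative tangent bundle. So the term $e=1$ begins with
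\[
q^3\chi(\Sym^3\mathcal V\otimes\det\mathcal V^{-1})=(3c_1^2-10c_2)\,q^3=-64q^3,
\]
which is exactly the difference.

\end{document}
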